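# A short proof of Balm's theorem on cosmetic crossing changes of satellite knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balm's theorem says that if a satellite knot has a cosmetic crossing change of order $q$ with $|q|\ge 6$, then so does one of its patterns. We give a short proof. The main observation is that a cosmetic crossing circle is nontrivial in the knot group. It therefore stays non-nugatory when the companions are untied with a large twist.

## 1. Introduction

Knots are oriented, and $\cong$ denotes oriented isotopy in $S^3$. A *crossing disc* for $K$ is a disc $D$ meeting $K$ transversely in two interior points of opposite sign. Surgery of slope $-1/q$ on $L=\partial D$ turns $K$ into a knot $K_q$, obtained by inserting $q$ full twists near $D$. The circle $L$ is *nugatory* if it bounds a disc in $S^3-K$. It is *cosmetic of order* $q\neq0$ if it is not nugatory and $K_q\cong K$.

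A *companion torus* of $K$ is an incompressible torus in the exterior of $K$ that is not boundary-parallel. The knot $K$ is a *satellite* if it has one. Such a torus bounds a knotted solid torus $V\supset K$. A *one-step pattern* of $K$ is the image of $K$ under a re-embedding of $V$ as an unknotted solid torus. As in [1, Definition 1.4], no framing is prescribed. As in [1, proof of Corollary 3.4], a pattern of a pattern also counts as a *pattern* of $K$.

**Theorem** (Balm [1, Theorem 3.3]). *Let $K$ be a satellite knot with a cosmetic crossing change of order $q$, where $|q|\ge6$. Then some pattern $K'$ of $K$ has a cosmetic crossing change of order $q$.*

Our proof also describes $K'$. Let $R$ be the JSJ piece of the exterior of $K$ that is adjacent to $K$, and let $E_1,\dots,E_k$ be the knot exteriors attached to $R$.

**Addendum.**

1. *If $K$ is composite, $K'$ can be taken to be a proper connected summand. If $K$ is prime, $K'$ can be taken to be a hyperbolic knot or a torus knot.*
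2. *Alternatively, $K'$ can be taken to be a one-step pattern, except possibly when $R$ is hyperbolic and every $E_i$ is homeomorphic to some other $E_j$.*

### Previous work

The only earlier proof that I know is Balm's. It uses theorems of Gabai [4] and Gordon [5], and a lemma of Kalfagianni and Lin [8]. It quotes Torisu [13] for composite knots, and also quotes the case of the unknot. It analyses all essential tori in the exterior of $K\cup L$, and applies a lemma of Motegi to obtain an invariant companion torus. It then proves non-nugatoriness by a case analysis based on McCullough's theorem on boundary Dehn twists.

Balm and Kalfagianni [2] use similar methods to treat all $q$ for winding number zero satellites of prime non-cable knots. Whether cosmetic crossing changes exist at all is open. They are excluded, for example, for fibred knots (Kalfagianni [7]) and for knots whose branched double cover is an L-space (Lee [9]).

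### What is new

The contribution is the proof.

- Non-nugatoriness is detected in the fundamental group. This replaces McCullough's theorem and its case analysis.
- The symmetry between $K$ and $K_q$ removes the analysis of tori in the link exterior.
- The JSJ tori adjacent to $K$ are treated together, so Motegi's lemma is not needed. Neither is Torisu's theorem or the case of the unknot.

We keep the theorems of Gabai and Gordon, using each once. We add two textbook tools, the JSJ decomposition and hyperbolic Dehn filling. No lemma of [1] or [2] is used.

### Scope

In the exceptional case of Addendum (2), our pattern may need several steps, and I do not prove that one step suffices. The reason is that the isotopy from $K_q$ to $K$ may permute the $E_i$. The proof in [1] does not treat this possibility (see Section 5).

We also choose the framing of the pattern, as the Theorem allows. We do not reprove the statements about a prescribed pattern in [1, Corollaries 3.5 and 3.6].

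## 2. Quoted results

Let $M$, $X$ and $X_q$ be the exteriors of $K\cup L$, $K$ and $K_q$. Then $X$ and $X_q$ are the fillings of $M$ along the slopes $1/0$ and $-1/q$, which have distance $|q|$. Since $L$ is unknotted, it is nugatory exactly when $M$ is reducible.

**(A) Gabai** [4, Corollary 2.4]. Suppose $L$ is not nugatory and $q\ne0$. Let $S$ have least genus among Seifert surfaces for $K$ disjoint from $L$. Then either $S$ has minimal genus for $K$, or its image after surgery has minimal genus for $K_q$.

**(B) Gordon** [5, Theorem 1.1]. Let $N$ be a compact, connected, orientable, irreducible 3-manifold with disconnected boundary, and let $T$ be a torus component of $\partial N$. If two essential punctured tori in $N$ have their boundaries on $T$, then their slopes have distance at most 5. (Gordon's four exceptional manifolds have connected boundary.)

**(C) The JSJ decomposition of a knot exterior** ([6]; see [3, Proposition 2.1 and Section 4]). If $K$ is a satellite, then $X=R\cup E$, where $E=E_1\sqcup\dots\sqcup E_k$ and $k\ge1$. Each $E_i$ is a nontrivial knot exterior, and $T_i=\partial E_i$ is a companion torus. The solid tori $V_i=S^3-\operatorname{int}E_i$ have disjoint meridian discs whose interiors miss $E$. Any finite union of disjoint incompressible tori in $X$ can be isotoped off $\partial E$. Exactly one of the following holds:

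- $K$ is composite, and $R$ is (planar surface) $\times\,S^1$, with the meridian of $K$ as the $S^1$ factor;
- $K$ is prime, $R$ is a cable space, and $k=1$;
- $K$ is prime and $R$ is hyperbolic.

In the last two cases, every incompressible torus in $R$ is boundary-parallel.

**(D) Thurston** [12, Theorem 5.8.2]; see also [10, Section 7]. Let $N$ be a finite-volume hyperbolic 3-manifold, and let $1\ne g\in\pi_1N$. After excluding finitely many slopes on each cusp, every Dehn filling of any set of cusps is hyperbolic, and $g$ is nontrivial in its fundamental group. (The last assertion holds because the holonomies of long fillings converge to the faithful holonomy of $N$.)

We also use Dehn's lemma and the loop theorem, Haken finiteness, and unique prime factorization of knots [11].

## 3. Two lemmas

Part (b) of the first lemma is essentially due to Kalfagianni and Lin [8, Lemma 4.6]; see also [2, Lemma 2.3]. One observation proves both parts: twisting a band of a Seifert surface does not change the exterior of the surface.

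**Lemma 1.** *Let $L=\partial D$ be cosmetic of order $q$.*

*(a) $L$ is not null-homotopic in $X$.*

*(b) Let $W\subset S^3-(K\cup D)$ be a nontrivial knot exterior. If $T=\partial W$ is incompressible in $X$, then it is incompressible in $X_q$.*

*Proof.* Since $\operatorname{lk}(K,L)=0$, some Seifert surface for $K$ misses $L$. Since $K$ and $K_q$ have the same genus, (A) gives one, $S$, of minimal genus. For (b), both $S$ and $T$ are incompressible in the irreducible manifold $M$. So we may isotope $S$ in $M$ until no circle of $S\cap T$ bounds a disc in $S$.

The intersection $S\cap D$ consists of circles and one arc $\alpha$ joining the two points of $K\cap D$. Shrink $D$ towards $\alpha$ until it is a properly embedded disc in a thin regular neighbourhood $H$ of $S$. This changes $L$ and $K_q$ only by isotopies near the original disc.

Twisting along $D$ is now a homeomorphism of $H$. It carries $S$ to a Seifert surface $S_q$ for $K_q$, again of minimal genus, and $H$ is also a regular neighbourhood of $S_q$. Put $Y=S^3-\operatorname{int}H$. Minimal genus Seifert surfaces are $\pi_1$-injective, so

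$$\pi_1Y\to\pi_1X\quad\text{and}\quad\pi_1Y\to\pi_1X_q\quad\text{are injective.}\tag{$*$}$$

(a) The circle $L$ lies on $\partial Y$. If it were null-homotopic in $X$, it would be null-homotopic in $Y$ by $(*)$. By Dehn's lemma it would bound a disc in $Y$, and so be nugatory.

(b) Suppose $T$ has a compressing disc in $X_q$. The disc lies outside $W$. A regular neighbourhood of its union with $W$ is bounded by a sphere, so it is a ball missing $K_q$. Hence every loop on $T$ is null-homotopic in $X_q$.

The circles of $S_q\cap T=S\cap T$ are essential in the $\pi_1$-injective surface $S_q$, so there are none. We may therefore take $H$ thin enough that $T\subset Y$. Now $\pi_1T$ injects into $\pi_1Y$, because it injects into $\pi_1X$. By $(*)$ it injects into $\pi_1X_q$, a contradiction. ∎

For a nontrivial knot exterior $W$, let $h(W)$ be the largest number of disjoint, pairwise non-parallel, incompressible tori in $\operatorname{int}W$. A boundary-parallel torus is allowed. This number is finite by Haken finiteness.

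**Lemma 2.** *Let $F_1,\dots,F_r\subset\operatorname{int}W$ be disjoint nontrivial knot exteriors whose boundaries are incompressible in $W$. Then $\sum h(F_i)\le h(W)$. If equality holds, some $\partial F_i$ is parallel to $\partial W$.*

*Proof.* Take a largest family of tori in each $F_i$. These tori are incompressible in $W$, and each bounds a compact region inside its own $F_i$. If two were parallel in $W$, their regions would be nested, so they would lie in the same $F_i$ and be parallel there. This proves the inequality.

If equality holds, one of these tori, lying in $F_i$ say, is parallel to $\partial W$. The incompressible torus $\partial F_i$ lies in the product region between them, so it too is parallel to $\partial W$. ∎

## 4. Proof of the Theorem and the Addendum

Let $L=\partial D$ be cosmetic of order $q$ for $K$, and use the notation of (C).

### Step 1. We may assume that $L$ misses $\partial E$

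Isotope $\partial E$ in $X$ to meet $L$ minimally. Then $\partial E\cap M$ is incompressible in $M$. Otherwise the boundary of a compressing disc would bound a disc in $\partial E$ meeting $L$. The two discs would bound a ball in $X$, and isotopy across it would reduce the intersection.

So if $L$ still meets $\partial E$, then $M$ contains an essential punctured torus of slope $1/0$. Likewise, if the corresponding JSJ tori of $X_q$ cannot be isotoped off the surgery core, then $M$ contains one of slope $-1/q$. Since $|q|\ge6$, (B) shows that these cannot both happen.

The surgery core is a cosmetic crossing circle of order $-q$ for $K_q$. For the same reason, any knot type has a cosmetic crossing change of order $q$ if and only if it has one of order $-q$. We may thus interchange $(K,q)$ and $(K_q,-q)$ if necessary, and assume $L\cap\partial E=\emptyset$.

### Step 2. Either $D$ can be made to miss $E$, or a summand of $K$ is the required pattern

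We use the usual disc swap. Suppose a disc $\Delta$ meets $K$ at most once and $\Delta\cap D=\partial\Delta\subset\operatorname{int}D$. Replace the subdisc of $D$ bounded by $\partial\Delta$ with $\Delta$. The exchanged discs have the same algebraic intersection with $K$. So the new disc meets $K$ at most twice, with algebraic intersection zero. Since $L$ is not nugatory, it is again a crossing disc for $L$.

Swaps along innermost discs in $\partial E$ remove all circles of $D\cap\partial E$ that are inessential in $\partial E$. If circles remain, an innermost one on $D$ bounds a disc $D_0\subset D$. This is a meridian disc of some $V_i$, so it meets $K$. If it meets $K$ twice, shrink $D$ into $\operatorname{int}D_0$. Then $D$ misses $E$.

Suppose $D_0$ meets $K$ once. Cutting $V_i$ along $D_0$ gives a ball whose boundary $\Sigma$ misses $L$ and splits $K$ as a connected sum. One summand is the core of $V_i$, which is knotted. The other is nontrivial because $K$ is not a core of $V_i$.

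As long as $D$ meets $\Sigma$, there are two disjoint innermost discs on $\Sigma$, and one of them meets $K$ at most once. So swaps make $D$ disjoint from $\Sigma$. Write $K=J\mathbin{\#}J'$, with $D$ on the side of $J$. Then

$$J_q\mathbin{\#}J'=K_q\cong K=J\mathbin{\#}J',$$

so $J_q\cong J$ by unique factorization.

The ball on the other side of $\Sigma$ meets $J$ in a trivial arc. A disc bounded by $L$ in $S^3-J$ could be pushed off this ball, and would then miss $K$. Hence $L$ is cosmetic for $J$. The summand $J$ is a one-step pattern of $K$, by the swallow-follow torus, and we are done in this case.

From now on, assume $D\cap E=\emptyset$.

### Step 3. The equivalence $K_q\cong K$ can be chosen to preserve $E$

The pair of pants $D\cap R$ expresses $L$ as $ab^{-1}\in\pi_1R$, where $a$ and $b$ are conjugates of the meridian of $K$. By Lemma 1(a), this element is nontrivial, so the meridian is not central in $\pi_1R$. By (C), $K$ is prime and $R$ is a cable space or is hyperbolic.

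Choose an orientation-preserving homeomorphism $\varphi$ of $S^3$ taking $K_q$ to $K$ and $X_q$ to $X$. Put $F_i=\varphi(E_i)$. By Lemma 1(b), the tori $\partial F_i$ are incompressible in $X$. None is parallel to $\partial X$, since Lemma 2 gives $h(F_i)=h(E_i)<h(X)$.

Isotope the $\partial F_i$ off $\partial E$. Those lying in $R$ are parallel to components of $\partial E$, and we push them into $E$. Now every $F_i$ lies in the interior of some $E_j$.

Since $\sum h(F_i)=\sum h(E_j)$, equality holds in Lemma 2 for every $W=E_j$. So each of the $k$ manifolds $E_j$ is one of the $k$ manifolds $F_i$ together with a collar. After an isotopy fixing $K$, we therefore have

$$\varphi(E_i)=E_{\sigma(i)}\qquad(i=1,\dots,k)$$

for some permutation $\sigma$.

### Step 4. Untie the companions with a large twist

Let $\mu_i,\lambda_i$ be a standard meridian and preferred longitude of $V_i$. Fix a nonempty $\sigma$-invariant set $I\subset\{1,\dots,k\}$ and a large integer $n$. For each $i\in I$, replace $E_i$ by a solid torus with meridian slope

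$$s_i=\lambda_i+n\mu_i .$$

Since $s_i$ meets $\mu_i$ once, one such replacement produces $S^3$, with $V_i$ unknotted. It does not affect the other $E_j$ or their meridian discs from (C). Hence the whole operation produces $S^3$.

Let $K'$ be the image of $K$. The disc $D$ is a crossing disc for $K'$, and the image of $K_q$ is $K'_q$. Let $R_n$ be $R$ filled along the slopes $s_i$, $i\in I$. We check three things.

**The knots $K'_q$ and $K'$ are isotopic.** Since $\varphi$ preserves orientation, it sends $(\mu_i,\lambda_i)$ to $\pm(\mu_{\sigma(i)},\lambda_{\sigma(i)})$. So it sends the slope $s_i$ to $s_{\sigma(i)}$, and extends over the new solid tori. The extension is an orientation-preserving homeomorphism of $S^3$ taking $K'_q$ to $K'$.

**The knot $K'$ is a pattern of $K$.** If $|I|=1$, it is a one-step pattern by definition. Otherwise $R$ is hyperbolic, and we make the replacements one at a time. By (D), each partial filling of $R$ is hyperbolic, so the remaining $T_j$ are still companion tori. Thus each replacement passes to a one-step pattern.

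**The circle $L$ is not nugatory for $K'$.** We know that $L$ is nontrivial in $\pi_1R$. It suffices to show that it stays nontrivial in the group of $K'$.

If $R$ is hyperbolic, (D) says that $R_n$ is hyperbolic and $L$ is nontrivial in $\pi_1R_n$. This group injects into the group of $K'$, since the remaining $T_j$ are incompressible.

If $R$ is a cable space, it is Seifert fibred over an annulus with one cone point, of order $p\ge2$. Its regular fibre $t$ has slope $p\lambda_1+r\mu_1$ on $T_1$, for some $r$. The filling adds a cone point of order $m=|pn-r|$, so $K'$ is a torus knot with exterior $R_n$. Modulo $\langle t\rangle$, the map $\pi_1R\to\pi_1R_n$ is the natural quotient

$$\mathbb Z/p*\mathbb Z\longrightarrow\mathbb Z/p*\mathbb Z/m .$$

A fixed nontrivial reduced word survives when $m$ is large. Nonzero powers of $t$ also survive, because the fibre has infinite order in $\pi_1R_n$. So $L$ survives when $n$ is large.

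Thus $L$ is cosmetic of order $q$ for the pattern $K'$. Taking $I=\{1,\dots,k\}$ proves the Theorem. It also proves Addendum (1), since Step 3 shows that every composite $K$ was dealt with in Step 2.

If $k=1$, or if some $E_i$ is homeomorphic to no other $E_j$, then $\sigma$ has a fixed point $i$. Taking $I=\{i\}$ proves Addendum (2). ∎

## 5. A consequence and a remark

**Corollary** (Balm [1, Corollary 3.7]). *If some knot has a cosmetic crossing change of order $q$ with $|q|\ge6$, then some hyperbolic knot does.*

*Proof.* The unknot and torus knots are fibred, so they have no cosmetic crossing changes [7]. By Addendum (1), an example with the fewest prime summands is prime. If it is not hyperbolic, it is a satellite, and Addendum (1) gives a hyperbolic example. ∎

**Remark on the permutation.** Case 1 of the proof of [1, Theorem 3.3] concludes that two disjoint innermost companion tori are parallel. It assumes there that one of the two solid tori contains the other. The two knot exteriors may instead be disjoint, as $E_1$ and $E_2$ are whenever $k\ge2$. This happens, for example, when $R$ is the exterior of the Borromean rings.

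When an invariant $T_i$ does exist, Step 4 gives a one-step pattern. When none exists, Step 4 unties a whole orbit of $\sigma$ at once.

## References

1. C. J. Balm, *Generalized crossing changes in satellite knots*, Proc. Amer. Math. Soc. 143 (2015), 447–458. Numbering follows arXiv:1210.0885.
2. C. J. Balm and E. Kalfagianni, *Knots without cosmetic crossings*, Topology Appl. 207 (2016), 33–42; arXiv:1406.1755.
3. R. Budney, *JSJ-decompositions of knot and link complements in $S^3$*, Enseign. Math. 52 (2006), 319–359; arXiv:math/0506523.
4. D. Gabai, *Foliations and the topology of 3-manifolds. II*, J. Differential Geom. 26 (1987), 461–478.
5. C. McA. Gordon, *Boundary slopes of punctured tori in 3-manifolds*, Trans. Amer. Math. Soc. 350 (1998), 1713–1790.
6. W. Jaco and P. Shalen, *Seifert fibered spaces in 3-manifolds*, Mem. Amer. Math. Soc. 21 (1979), no. 220.
7. E. Kalfagianni, *Cosmetic crossing changes of fibered knots*, J. Reine Angew. Math. 669 (2012), 151–164.
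8. E. Kalfagianni and X.-S. Lin, *Knot adjacency, genus and essential tori*, Pacific J. Math. 228 (2006), 251–275.
9. S.-J. Lee, *Cosmetic crossings and the knot complement problem*, arXiv:2611.24532 (2026).
10. C. Leininger and D. Margalit, *On the number and location of short geodesics in moduli space*, J. Topol. 6 (2013); arXiv:1110.6434.
11. H. Schubert, *Die eindeutige Zerlegbarkeit eines Knotens in Primknoten*, S.-B. Heidelberger Akad. Wiss. Math.-Nat. Kl. (1949), 57–104.
12. W. Thurston, *The geometry and topology of three-manifolds*, Princeton lecture notes, 1979.
13. I. Torisu, *On nugatory crossings for knots*, Topology Appl. 92 (1999), 119–129.
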